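\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Yo}{Y^{\circ}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\brk}[1]{\langle #1\rangle}
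\newcommand{\setm}{\!-\!}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\bv}{bv}
\DeclareMathOperator{\spe}{sp}

\begin{document}
\title[Shintani-Barnes cohomology and Hecke $L$-functions]{Shintani-Barnes cohomology and the Hecke $L$-functions of algebraic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekki's Shintani-Barnes cocycle for $SL_g(\Z)$ gives the partial zeta values of all number fields of degree $g$ at the integers $\geq 2$. In this paper, we show that its class does not depend on the perturbation used to define it, we extend it to every level and every complex weight, and we prove that the resulting classes specialize to all Hecke $L$-functions of these fields on the whole complex plane. We then prove a converse: for $g\geq 3$ these classes exhaust the cohomology group in which they lie. For every subgroup of finite index and every complex weight, we give a basis of this group, and its dimension is the number of orbits of primitive vectors. Thus every class specializes to $L$-values. Moreover, a class is determined by its specializations at any one field. For $g=2$ the group can have infinite dimension.
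\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Hecke's integral formula, the $L$-functions of all number fields of degree $g$ are periods of one family of Eisenstein series on $GL_g$. Eisenstein cocycles are cohomological versions of these series. Most of them are adapted either to totally real fields, cf. \cite{Scz}, \cite{Hill}, \cite{CDG}, \cite{BHYY}, \cite{Bez}, or to totally imaginary fields, cf. \cite{FKW}, \cite{BCG}, \cite{KS}. The Shintani-Barnes cocycle of Bekki~\cite{Bek}, which generalizes a construction of Vlasenko and Zagier~\cite{VZ}, needs no condition on the signature.

The purpose of this paper is to extend the main theorem of \cite{Bek} to all Hecke characters and all complex arguments, and then to show that for $g\geq3$ there are no further classes to specialize.

\subsection{Shintani-Barnes classes}

Let $g\geq 2$ and $\Yo=\C^g\setm i\R^g$. For an integer $d\geq0$, the sheaf $\sF_d$ of \cite{Bek} can be viewed as the sheaf of holomorphic functions on $\Yo$ which are homogeneous of degree $-g-d$. In \cite{Bek}, the boundary points of rational cones are distributed by means of a matrix $Q$ in the set $\Xi\subset GL_g(\Q)$ of matrices with irreducible characteristic polynomial. For $d\geq1$, the Barnes zeta functions of these cones give a class
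\[
[\Psi_d]\in H^{g-1}(\Yo,SL_g(\Z),\sF_d^{\Xi}),\qquad \sF_d^\Xi=\prod_{Q\in\Xi}\sF_d .
\]
The main theorem \cite[Theorem 8.3.2]{Bek} says that, for an integer $k\geq1$, the class $[\Psi_{kg}]$ specializes to the values at $k+1$ of the partial zeta functions, twisted by signs, of any number field of degree $g$.

For each $s\in\C$ we define a sheaf $\sH_s$ on $\Yo$, with $\sH_{g+d}=\sF_d$. Let $\phi$ be a function on $\Q^g$ which is supported in a lattice and periodic under a lattice, and let $G\subset SL_g(\Z)$ be a subgroup fixing $\phi$. Our results are the following.

\begin{enumerate}
\item There is a class
\[
\Psi(\phi,s)\in H^{g-1}(\Yo,G,\sH_s)
\]
which involves no auxiliary choice. It exists for all $s\in\C$, except for a pole at $s=g$ when $\phi$ has non-zero mean value. The residue is a multiple of one class $\Psi_\delta$. The class $[\Psi_d]$ is the image of $\Psi(\one_{\Z^g},g+d)/(g+d-1)!$ under the diagonal map $\sF_d\to\sF_d^\Xi$, cf. Corollary \ref{cor:bekki}.

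\item Let $F\simeq\Q^g$ be a number field, and let $U\subset G$ be a group of totally positive units of $F$ of maximal rank. Let $\chi$ be any quasi-character of $F_\R^\times/U$ with $\chi(t)=t^{-s}$ for $t>0$. The specialization map of \cite{Bek} extends to a map $\spe_\chi$, and
\[
\spe_\chi\big(\Psi(\phi,s)\big)=\sum_{x\in F^\times/U}\phi(x)\chi(x),
\]
where the sum is defined by analytic continuation, cf. Theorem \ref{thm:main}. This gives every Hecke $L$-function of $F$, of any conductor and any infinity type.

\item Suppose that $g\geq3$ and that $G$ has finite index. Then for every $s\in\C$ the classes in (1) span the cohomology group, and
\[
\dim H^{g-1}(\Yo,G,\sH_s)=\#\big(G\backslash\{\text{primitive vectors of }\Z^g\}\big),
\]
cf. Theorem \ref{thm:basis}. In particular, $H^{g-1}(\Yo,SL_g(\Z),\sF_d)$ is a line, spanned for $d\geq 1$ by the class of \cite{Bek}. Moreover, for any single field $F$ the maps $\spe_\chi$ are jointly injective, cf. Theorem \ref{thm:main}.
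\end{enumerate}

The dimension formula has no exceptional values of $s$, and the condition $g\geq3$ cannot be dropped from it, cf. Proposition \ref{prop:two}. We do not compute the cohomology above degree $g-1$, and we make no claim about the algebraicity of $L$-values.

The starting point is that $H^{g-1}(\Yo,\sO)$ is Sato's space of hyperfunctions on $i\R^g$. We identify the Shintani-Barnes cocycle with an Eisenstein distribution. These distributions, their continuation and their Fourier expansions are known from the work of Unterberger~\cite{Unt} and of Miller and Schmid~\cite{MS}. For (3) we have to show that there are no other invariant homogeneous hyperfunctions. We do this by comparing the Fourier expansions along two different unipotent subgroups. The principle that a small automorphic representation is controlled by its degenerate Fourier coefficients goes back to Howe, and Kobayashi and Savin~\cite{KoSa} used it to prove multiplicity one for certain irreducible adelic representations. Our argument is a direct one, and it assumes no irreducibility, Hecke eigenproperty or growth condition. The covering of $\Yo$, the perturbation of cones, the cone decomposition, and the idea of integrating over a simplex of eigenvectors are all taken from \cite{Bek}.

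\subsection{Structure of the paper}
Section \ref{sect:prelim} collects the facts that we need on periodic functions, cones and hyperfunctions. In Section \ref{sect:sheaf} we define $\sH_s$ and express its cohomology by hyperfunctions. In Section \ref{sect:class} we construct $\Psi(\phi,s)$ and represent it by Barnes zeta functions. The dimension formula is proved in Section \ref{sect:basis}. In Section \ref{sect:int} we define a regularized integral, and in Section \ref{sect:spec} we use it to prove the main result, Theorem \ref{thm:main}.

\section{Preliminaries}\label{sect:prelim}

\noindent\textbf{Convention.}
\begin{itemize}
\item We fix an integer $g\geq2$, and write $\brk{x,y}=\sum x_jy_j$ and $\ee(z)=e^{2\pi iz}$.
\item Powers and logarithms of numbers with positive real part are taken with the principal branch.
\item $G_n(N)\subset SL_n(\Z)$ is the principal congruence subgroup of level $N$. It is Zariski dense in $SL_n$. Hence, for $n\geq 2$, it fixes no non-constant polynomial on $\C^n$.
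\item A matrix $\gamma$ acts on functions of $x\in\Q^g$ by $\phi(x)\mapsto\phi(\gamma^{-1}x)$, and on functions of the dual variable by $f(y)\mapsto f({}^t\gamma y)$.
\item References to \cite{Bek} use the numbering of its arXiv version of April 2021.
\end{itemize}

\subsection{Periodic functions}\label{subsect:per}
Let $\cS(\Q^n)$ be the space of functions $\Q^n\to\C$ which are supported in a lattice and periodic under a lattice. It is the restricted tensor product, with respect to the functions $\one_{\Z_p^n}$, of the spaces $\cS(\Q_p^n)$ of locally constant functions with compact support. The Fourier transform $\phi\mapsto\hat\phi$ is the automorphism of $\cS(\Q^n)$ characterized by the Poisson formula
\begin{equation}\label{eqn:poisson}
\sum_{x\in\Q^n}\phi(x)\ee(\brk{x,z})=\sum_{l\in\Q^n}\hat\phi(l)\delta(z-l),\qquad z\in\R^n.
\end{equation}
Thus $\hat\phi(0)$ is the mean value of $\phi$. For $t\in\Q_{>0}$, put $\phi_t(x)=\phi(x/t)$. Its Fourier transform is $t^{-n}\hat\phi(tl)$.

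Let $P_p=\Z_p^n\setm p\Z_p^n$. Let $M_{n,p}\subset\cS(\Q_p^n)$ be spanned by $\one_{\Z_p^n}$ and the functions supported in $P_p$ with integral zero. We put
\[
M_n:={\bigotimes_p}'M_{n,p}\subset\cS(\Q^n).
\]
This space is stable under $SL_n(\Z)$ and contains $\one_{\Z^n}$.

\begin{lem}\label{lem:free}
\begin{enumerate}
\item We have $\cS(\Q^n)=\bigoplus_{t\in\Q_{>0}}\{\phi_t\mid\phi\in M_n\}$.
\item If $n\geq2$, two primitive vectors of $\Z^n$ which are congruent modulo $N$ lie in the same $G_n(N)$-orbit.
\item If $n\geq2$ and $G\subset SL_n(\Z)$ is a congruence subgroup, then $\dim M_n^G$ is the number of $G$-orbits of primitive vectors.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of $\cS(\Q_p^n)$ is uniquely the sum of a function which is constant on each $p^jP_p$ and a function with integral zero on each $p^jP_p$. The functions of the first kind have the basis $\one_{p^j\Z_p^n}$, $j\in\Z$. A function of the second kind is supported on finitely many $p^jP_p$. Hence $\cS(\Q_p^n)$ is the direct sum of the dilates of $M_{n,p}$ by the powers of $p$. Since $M_{n,p}$ is stable under $\Z_p^\times$, we obtain (1) by taking the tensor product.

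(2) Since $G_n(N)$ is normal, we may assume that the vectors are $e_1$ and $\gamma e_1$ with $\gamma\in SL_n(\Z)$. The stabilizer of $e_1$ in $SL_n(\Z)$ surjects onto that in $SL_n(\Z/N)$. So there is $\gamma'\equiv\gamma$ fixing $e_1$, and $\gamma\gamma'^{-1}$ is the required element.

(3) Replacing $\one_{\Z_p^n}$ by $\one_{P_p}$ identifies $M_n$ equivariantly with the space of locally constant functions on $\prod_pP_p$. These are the functions on primitive vectors which factor through reduction modulo some $N$. By (2), every $G$-invariant function on primitive vectors is of this kind.
\end{proof}

\subsection{Review on cones}
Put $X=\Q^g\setm\{0\}$. For $I=(\alpha_1,\dots,\alpha_r)\in X^r$, put
\[
C_I=\sum_{j}\R_{>0}\alpha_j,\qquad V_I=\{y\in\C^g\mid\re\brk{\alpha_j,y}>0\text{ for all }j\}.
\]
The convex sets $V_\alpha$, $\alpha\in X$, cover $\Yo$. We denote the \v{C}ech complex of a sheaf $\sF$ for this covering by $C^q(\sF)=\prod_{I\in X^{q+1}}\sF(V_I)$, and its differential by $\dd$. For $I\in X^g$, let $\sgn(I)\in\{0,\pm1\}$ be the sign of $\det I$.

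For $Q\in\Xi$, let $\Gamma_Q$ be its centralizer in $SL_g(\Z)$, and put
\[
C_I^Q=\{x\in\R^g\mid\exp(\varepsilon Q)x\in C_I\text{ for all sufficiently small }\varepsilon>0\}.
\]
We use the following results of \cite[Lemmas 2.1.1, 5.1.4, 5.2.3 and Propositions 5.2.1, 5.3.4]{Bek}.
\begin{enumerate}
\item[(C1)] The group $\Gamma_Q$ acts freely on $X$, and $\gamma C_I^Q=C_{\gamma I}^Q$ for $\gamma\in\Gamma_Q$.
\item[(C2)] If $x\neq0$, then $\exp(\varepsilon Q)x$ avoids any given rational hyperplane for all small $\varepsilon>0$.
\item[(C3)] If $\sgn(I)\neq0$, then $C_I^Q$ is a finite disjoint union of rational simplicial open cones contained in $\overline{C_I}\setm\{0\}$.
\item[(C4)] If $J\in X^{g+1}$ and $V_J\neq\emptyset$, then $\sum_{j=0}^g(-1)^j\sgn(J^{(j)})\one_{C^Q_{J^{(j)}}}=0$, where $J^{(j)}$ is $J$ with its $j$-th entry removed.
\end{enumerate}

\subsection{Review on hyperfunctions}
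Let $\sO$ be the sheaf of holomorphic functions on $\Yo$, and let $\cE$ be the space of entire functions on $\C^g$. We parametrize $i\R^g$ by $y=-2\pi i\eta$ with $\eta\in\R^g$, and let $\cB$ be the space of hyperfunctions of $\eta$. It contains the distributions, and it contains $\cE$ by restriction.

Let $J_0=(-e_1-\dots-e_g,e_1,\dots,e_g)$ and $I_j=J_0^{(j)}$ for $0\leq j\leq g$. The $g+1$ sets $V_\alpha$ with $\alpha\in J_0$ already cover $\Yo$. We need the following standard facts, cf. \cite{Sato}, \cite[Chapter 7]{Kan}, and \cite[Theorem 3.1.15 and Section 9.3]{Hor}.
\begin{enumerate}
\item[(H1)] We have $H^0(\Yo,\sO)=\cE$ and $H^{g-1}(\Yo,\sO)\simeq\cB$, and the other cohomology groups of $\sO$ vanish. The isomorphism commutes with $SL_g(\R)$ and with polynomial differential operators. With a suitable choice of the overall sign, it sends a cocycle $(f_I)\in C^{g-1}(\sO)$ to
\[
\sum_{j=0}^g\sgn(I_j)\bv(f_{I_j}),
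\]
where $\bv$ is the boundary value on $i\R^g$.
\item[(H2)] Let $\sgn(I)\neq0$ and $m_I(y)=\min_j\re\brk{\alpha_j,y}$. Suppose that on each bounded subset of $V_I$ a function $f\in\sO(V_I)$ satisfies a bound $|f|\leq Cm_I^{-A}$. Then $\bv(f)$ is the distribution $\lim_{\varepsilon\downarrow0}f(\varepsilon y_0-2\pi i\eta)$, where $y_0\in V_I\cap\R^g$. The pairings of these functions with a fixed test function are bounded in terms of $C$ and $A$, uniformly in small $\varepsilon$.
\end{enumerate}
We also use the following facts, for which we refer to \cite{Kan}. Hyperfunctions form a flabby sheaf. They can be pulled back by real analytic submersions and integrated along compact fibres. A hyperfunction killed by the derivative in one variable is independent of that variable. A periodic hyperfunction is determined by its Fourier coefficients. The hyperfunctions supported at $0$ are the series $\sum_{n\geq0}P_n(\partial)\delta$, where $P_n$ is a homogeneous polynomial of degree $n$ and $\sum P_n$ is entire of exponential type zero.

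\section{The sheaf $\sH_s$ and its equivariant cohomology}\label{sect:sheaf}

\subsection{Definitions}
Let $\vartheta=\sum_jy_j\partial/\partial y_j$ be the Euler operator. We use the same letter for the Euler operator in other variables. We regard $\cE$ as a constant subsheaf of $\sO$.

\begin{dfn}
For $s\in\C$, we put
\[
\sH_s:=\ker(\vartheta+s:\sO/\cE\to\sO/\cE),\qquad \cB_s:=\ker(\vartheta+s:\cB/\cE\to\cB/\cE).
\]
\end{dfn}

If $V\subset\Yo$ is a non-empty convex open set, then
\[
\sH_s(V)=\{f\in\sO(V)\mid(\vartheta+s)f\in\cE\}/\cE .
\]
Let $\sK_s\subset\sO$ be the kernel of $\vartheta+s$, that is, the sheaf of homogeneous functions of degree $-s$. If $s\notin\Z_{\leq0}$, then $\vartheta+s$ is bijective on $\cE$, and so $\sH_s=\sK_s$. The sections of $\sF_d$ are the sections of $\sK_{g+d}$ multiplied by a fixed $SL_g$-invariant $(g-1)$-form, cf. \cite[Proposition 3.2.3]{Bek}. We drop this form and identify $\sF_d$ with $\sH_{g+d}$.

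If $s=-n\in\Z_{\leq0}$, then the homogeneous polynomials of degree $n$ form the kernel of $\vartheta+s$ on $\cE$, and also a complement of its image. In this case $\sH_s$ has sections such as $\brk{x,y}^n\log\brk{x,y}$. This allows us to treat all $s$ in the same way.

\begin{lem}\label{lem:acyclic}
We have $H^q(V_I,\sH_s)=0$ for $q\geq1$ and $I\in X^r$, $r\geq1$.
\end{lem}

\begin{proof}
The vector field $\vartheta$ has no zero on $\Yo$, so $\vartheta+s$ is surjective on the sheaves $\sO$ and $\sO/\cE$. On $V_I$, multiplication by $\brk{\alpha_1,y}^{s-g}$ identifies $\sK_s$ with $\sF_0$, which is acyclic on convex open sets by \cite[Proposition 3.2.3]{Bek}. Hence $\vartheta+s$ is surjective on $\sO(V_I)$, and so on $(\sO/\cE)(V_I)$. Since $V_I$ is convex, $\sO$ and $\cE$ are acyclic on it, and so is $\sO/\cE$. The long exact sequence gives the lemma.
\end{proof}

\subsection{Equivariant cohomology}
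For $G\subset SL_g(\Z)$, the groups $H^q(\Yo,G,-)$ are the derived functors of the $G$-invariant global sections.

\begin{prop}\label{prop:coh}
Let $s\in\C$.
\begin{enumerate}
\item For every subgroup $G\subset SL_g(\Z)$, we have $H^q(\Yo,G,\sH_s)=0$ for $q<g-1$, and $H^{g-1}(\Yo,G,\sH_s)\simeq\cB_s^G$.
\item For every $Q\in\Xi$ and every subgroup $U\subset\Gamma_Q$, we have $H^{g-1}(C^\bullet(\sH_s)^U)\simeq\cB_s^U$.
\end{enumerate}
Both isomorphisms are given by forgetting the group action.
\end{prop}

\begin{proof}
Since $\Yo$ is homotopy equivalent to a $(g-1)$-sphere, $H^q(\Yo,\cE)$ is $\cE$ for $q=0,g-1$ and zero otherwise. By (H1), the map $H^q(\Yo,\cE)\to H^q(\Yo,\sO)$ is bijective for $q=0$, and it is the inclusion $\cE\subset\cB$ for $q=g-1$. Hence the only non-zero cohomology group of $\sO/\cE$ is $H^{g-1}=\cB/\cE$. From the exact sequence
\[
0\longrightarrow\sH_s\longrightarrow\sO/\cE\xrightarrow{\ \vartheta+s\ }\sO/\cE\longrightarrow0
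\]
we obtain $H^q(\Yo,\sH_s)=0$ for $q<g-1$ and $H^{g-1}(\Yo,\sH_s)=\cB_s$. Now (1) follows from the spectral sequence $H^a(G,H^b(\Yo,\sH_s))\Rightarrow H^{a+b}(\Yo,G,\sH_s)$.

By Lemma \ref{lem:acyclic} and Leray's theorem, $C^\bullet(\sH_s)$ computes $H^\bullet(\Yo,\sH_s)$. Its terms are co-induced $U$-modules by (C1). Hence there is a spectral sequence $H^a(U,H^b(\Yo,\sH_s))\Rightarrow H^{a+b}(C^\bullet(\sH_s)^U)$, which gives (2).
\end{proof}

From now on we treat these isomorphisms as identifications.

\section{Construction of the Shintani-Barnes classes}\label{sect:class}

\subsection{Eisenstein distributions}
Let $\phi\in\cS(\Q^g)$ and $\re s>g$. We define a tempered measure $v_s(\phi)$ on $\R^g$, and its Fourier transform $u_s(\phi)$, by
\[
\brk{v_s(\phi),f}=\int_0^\infty t^{s-1}\sum_{x\in X}\phi(x)f(tx)\,dt,\qquad
u_s(\phi)(\eta)=\int_0^\infty t^{s-1}\sum_{x\in X}\phi(x)\ee(t\brk{x,\eta})\,dt .
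\]
They are homogeneous of degrees $s-g$ and $-s$ respectively, and they are invariant under the stabilizer of $\phi$ in $SL_g(\Z)$. The next lemma is well known, cf. \cite{Unt}, \cite{MS}.

\begin{lem}\label{lem:eis}
The tempered distributions $v_s(\phi)$ and $u_s(\phi)$ continue holomorphically to $s\in\C\setm\{0,g\}$, with at most simple poles at $0$ and $g$. The residues of $v_s(\phi)$ at $0$ and $g$ are $-\phi(0)\delta$ and $\hat\phi(0)$. Those of $u_s(\phi)$ are $-\phi(0)$ and $\hat\phi(0)\delta$.
\end{lem}

\begin{proof}
Let $f$ be a Schwartz function. The sum $\sum_{x\in X}\phi(x)f(tx)$ decreases rapidly as $t\to\infty$. By Poisson summation it equals $t^{-g}\hat\phi(0)\int f-\phi(0)f(0)+O(t^A)$ as $t\to0$, for every $A$. The constants are bounded by Schwartz seminorms of $f$, and the lemma follows.
\end{proof}

Let $u_s^0(\phi)$ and $v_s^0(\phi)$ denote the constant terms of the Laurent expansions at the point $s$. Expanding the equation $(\vartheta+s)u_s(\phi)=0$, we obtain
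\begin{equation}\label{eqn:euler}
(\vartheta+s)u_s^0(\phi)=
\begin{cases}
\phi(0)&\text{if }s=0,\\
-\hat\phi(0)\delta&\text{if }s=g,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{dfn}
We call $(\phi,s)$ \emph{regular} if $s\neq g$ or $\hat\phi(0)=0$. If $(\phi,s)$ is regular and $G\subset SL_g(\Z)$ fixes $\phi$, we define the \emph{Shintani-Barnes class}
\[
\Psi(\phi,s)\in H^{g-1}(\Yo,G,\sH_s)=\cB_s^G
\]
to be the class of $u_s^0(\phi)$. We define $\Psi_\delta\in H^{g-1}(\Yo,SL_g(\Z),\sH_g)$ to be the class of $\delta$.
\end{dfn}

\subsection{Barnes zeta functions}
The aim of this subsection is to represent $\Psi(\phi,s)$ by a \v{C}ech cocycle. Fix $Q\in\Xi$ and a subgroup $U\subset\Gamma_Q$ which fixes $\phi$. For $I\in X^g$, $y\in V_I$ and $\re s>g$, put
\begin{equation}\label{eqn:barnes}
\psi_I(s,y)=\Gamma(s)\sgn(I)\sum_{x\in C_I^Q\cap X}\frac{\phi(x)}{\brk{x,y}^s}.
\end{equation}
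The series converges absolutely and locally uniformly, because $\re\brk{x,y}\geq c\,m_I(y)|x|$ on $\overline{C_I}$ for some $c>0$.

\begin{lem}\label{lem:barnes}
The function $\psi_I(s,y)$ continues meromorphically to $s\in\C$, with at most simple poles at the integers $s\leq g$. For $y$ in a bounded subset of $V_I$ and $s$ in a compact set avoiding these integers, it satisfies a uniform bound $|\psi_I(s,y)|\leq Cm_I(y)^{-A}$.
\end{lem}

\begin{proof}
We may assume $\sgn(I)\neq0$. Decompose $C_I^Q$ as in (C3), and choose the generators of each cone to be periods of $\phi$. Then $\psi_I$ is a finite linear combination of integrals
\[
\int_0^\infty t^{s-1}\frac{e^{-t\brk{x,y}}}{\prod_{l=1}^r(1-e^{-t\brk{\beta_l,y}})}\,dt,\qquad r\leq g,\quad x,\beta_1,\dots,\beta_r\in\overline{C_I}\setm\{0\}.
\]
The real parts of $\brk{x,y}$ and $\brk{\beta_l,y}$ are bounded below by a positive multiple of $m_I(y)$. Let $|y|\leq R$, and fix $\varepsilon>0$ such that $\varepsilon|\brk{\beta_l,y}|\leq1$ on this ball. The integral over $[\varepsilon,\infty)$ is entire in $s$ and satisfies the bound. On $(0,\varepsilon]$ the fraction equals $t^{-r}H(ty)/\prod_l\brk{\beta_l,y}$, where $H$ is holomorphic near the closed ball of radius $2\varepsilon R$. If $H=\sum H_n$ is its expansion in homogeneous polynomials, the remaining integral is
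\[
\frac1{\prod_l\brk{\beta_l,y}}\sum_{n\geq0}H_n(y)\frac{\varepsilon^{s+n-r}}{s+n-r}.
\]
Since $\varepsilon^nH_n(y)=O(2^{-n})$, this gives the continuation and the bound.
\end{proof}

By (C1), (C4) and analytic continuation, $\psi(s)=(\psi_I(s,\cdot))_I$ is a $U$-invariant cocycle in $C^{g-1}(\sO)$, and $(\vartheta+s)\psi(s)=0$. Its Laurent coefficients in $s$ are also $U$-invariant cocycles.

\begin{prop}\label{prop:bv}
The class of $\psi(s)$ in $H^{g-1}(\Yo,\sO)=\cB$ is $u_s(\phi)$. The same holds for the corresponding Laurent coefficients at any point of $\C$.
\end{prop}

\begin{proof}
Let $\re s>g$ first. Since $\Gamma(s)\brk{x,y}^{-s}=\int_0^\infty t^{s-1}e^{-t\brk{x,y}}dt$, the function $\psi_I(s,\cdot)$ is the Laplace transform of the tempered measure $\sgn(I)\one_{C_I^Q}v_s(\phi)$. By (H2) and dominated convergence, its boundary value is the Fourier transform of this measure.

The cones $C_{I_0},\dots,C_{I_g}$ are disjoint and open, and they cover $\R^g$ outside finitely many rational hyperplanes. By (C2), the sets $C^Q_{I_j}$ therefore form a partition of $\R^g\setm\{0\}$. Hence
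\[
\sum_{j=0}^g\sgn(I_j)\bv\big(\psi_{I_j}(s,\cdot)\big)=u_s(\phi).
\]
By Lemma \ref{lem:barnes}, (H2) and Vitali's theorem, the left hand side is a meromorphic family of distributions, and $\bv$ commutes with the Cauchy integrals which give the Laurent coefficients. So the identity continues to all $s$, and (H1) completes the proof.
\end{proof}

\begin{cor}\label{cor:bekki}
For $d\geq1$, the diagonal map $\sF_d\to\sF_d^\Xi$ sends $\Psi(\one_{\Z^g},g+d)$ to $(g+d-1)!\,[\Psi_d]$.
\end{cor}

\begin{proof}
By \cite[Corollary 4.3.4]{Bek}, the group $H^{g-1}(\Yo,SL_g(\Z),\sF_d^\Xi)$ is computed by the complex of equivariant maps $\Xi\to C^\bullet(\sF_d)$. It is therefore the product of the groups $H^{g-1}(C^\bullet(\sF_d)^{\Gamma_Q})$ over representatives $Q$ of the orbits in $\Xi$. By definition, the $Q$-component of $(g+d-1)!\,\Psi_d$ is the cocycle \eqref{eqn:barnes} for $\phi=\one_{\Z^g}$ and $s=g+d$. Now apply Propositions \ref{prop:coh} and \ref{prop:bv}.
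\end{proof}

\begin{rmk}
For $\phi=\one_{\Z^g}$, the residue of $\psi_I$ at $s=g$ is $\sgn(I)\int_{C_I}e^{-\brk{x,y}}dx$. Thus $\Psi_\delta$ is represented by the rational functions $\det(I)/\prod_j\brk{\alpha_j,y}$, which appear in Sczech's cocycle \cite{Scz}.
\end{rmk}

\subsection{Removing the poles}
The cocycle $\psi(s)$ has more poles than its class. We now cancel them by coboundaries.

\begin{prop}\label{prop:family}
Let $(\phi,s_0)$ be regular. For $s$ in a small disc around $s_0$, there are $U$-invariant cocycles $\tilde\psi(s)\in C^{g-1}(\sO)$, holomorphic in $(s,y)$, with the following properties.
\begin{enumerate}
\item Each $(\vartheta+s)\tilde\psi_I(s)$ is an entire function which does not depend on $s$.
\item The cocycle $\tilde\psi(s)$ represents $\Psi(\phi,s)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\psi(s)=A/(s-s_0)+P+O(s-s_0)$. Then $(\vartheta+s_0)A=0$. By Proposition \ref{prop:bv} and Lemma \ref{lem:eis}, the class of $A$ in $\cB/\cE$ is zero. By Proposition \ref{prop:coh} (2), $A$ is a coboundary in $C^\bullet(\sH_{s_0})^U$. Since $U$ acts freely on $X^{g-1}$, we can lift a primitive equivariantly to $\sO$. We obtain
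\[
A=\dd B+E,\qquad B\in C^{g-2}(\sO)^U,\quad E\in C^{g-1}(\cE)^U,
\]
where each $p_I:=(\vartheta+s_0)B_I$ is entire. After changing the lifts, we may assume that $p_I$ is a homogeneous polynomial of degree $-s_0$, understood to be zero if $s_0\notin\Z_{\leq0}$.

Put $\ell_I=\brk{\alpha_1,y}$, where $\alpha_1$ is the first entry of $I$, and define
\[
B_I(s)=(B_I-p_I\log\ell_I)\,\ell_I^{s_0-s}+p_I\,\frac{\ell_I^{s_0-s}-1}{s_0-s}.
\]
The cochain $B(s)$ is $U$-invariant and holomorphic in $s$, and $B(s_0)=B$. Since $B_I-p_I\log\ell_I$ is homogeneous of degree $-s_0$, we have $(\vartheta+s)B(s)=p$. Now put
\[
\tilde\psi(s)=\psi(s)-\frac{\dd B(s)+E}{s-s_0}.
\]
This is a cocycle, and it is holomorphic at $s_0$. From $(\vartheta+s_0)E=-\dd p$ we obtain $(\vartheta+s)\tilde\psi(s)=-E$, which is (1). For $s\neq s_0$, the cocycles $\tilde\psi(s)$ and $\psi(s)$ have the same class in $\cB/\cE$. Finally, $\tilde\psi(s_0)=P-\dd B'(s_0)$ has the same class as $P$, which is $u^0_{s_0}(\phi)$.
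\end{proof}

\section{Computation of $H^{g-1}(\Yo,G,\sH_s)$}\label{sect:basis}

In Sections \ref{subsect:inv} to \ref{subsect:basis} we assume $g\geq3$, and we put $r=g-2\geq1$.

\subsection{Invariant functions on $\Q^{g-1}$}\label{subsect:inv}
We call a family $(h_j)$ in $\cS(\Q^r)$ a \emph{dilation basis} if the functions $h_j(\cdot/c)$, for all $j$ and all $c\in\Q_{>0}$, form a basis of $\cS(\Q^r)$. By Lemma \ref{lem:free} (1), any basis of $M_r$ is one. If $(h_j)$ is a dilation basis, then so is $(\hat h_j)$.

Let $T$ be the space of all functions on $\Q_{>0}$, and let $S\subset T$ consist of the restrictions of the elements of $\cS(\Q)$. By periodicity, the restriction map $\cS(\Q)\to S$ is bijective. We view $T\otimes T$ as a space of functions of two variables $(c,d)$, in this order. Then
\begin{equation}\label{eqn:cap}
(T\otimes S)\cap(S\otimes T)=S\otimes S.
\end{equation}

\begin{lem}\label{lem:expand}
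Let $(h_j)$ be a dilation basis. Let $f(m,k)$ be a $G_{g-1}(N)$-invariant function on $(\Q\times\Q^r)\setm\{0\}$ which is supported in $N^{-1}\Z^{g-1}$. Then $f(m,\cdot)\in\cS(\Q^r)$ for $m>0$, so that there is a unique finite expansion
\begin{equation}\label{eqn:expand}
f(m,k)=\sum_j\ \sum_{\substack{c,d\in\Q_{>0}\\ cd=m}}A_j(c,d)\,h_j(k/c).
\end{equation}
All but finitely many of the functions $A_j$ are zero, and each of them lies in $T\otimes S$.
\end{lem}

\begin{proof}
We first construct functions $f^{(c)}$, $c\in N^{-1}\Z_{>0}$, supported in $\Z^{g-1}$ and periodic modulo $N$, such that
\[
f(\xi)=\sum_cf^{(c)}(\xi/c)\qquad(\xi\neq0).
\]
Suppose that $f^{(c')}$ has been chosen for $c'<c$. On primitive vectors $\xi_0$, consider the function
\[
\xi_0\longmapsto f(c\xi_0)-\sum_{c'<c}f^{(c')}(c\xi_0/c').
\]
Only the $c'$ with $c/c'\in\Z$ contribute. By Lemma \ref{lem:free} (2), this function depends only on $\xi_0$ modulo $N$. Let $f^{(c)}$ be any extension of it to $\Z^{g-1}$ which is periodic modulo $N$. The terms with $c'>c$ vanish at $c\xi_0$, so the required identity holds.

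The functions $f^{(c)}$ lie in one finite dimensional subspace of $\cS(\Q)\otimes\cS(\Q^r)$. Hence, for $m>0$, the function $f(m,k)$ is a finite sum of terms
\[
\sum_{cd=m}\tau(c)\sigma(d)\,h_j\big(k/(ct)\big),
\]
where $\tau\in T$ is supported in $N^{-1}\Z$, $\sigma\in S$, and $t\in\Q_{>0}$. For each $m$ this is a finite sum. Such a term contributes $\tau(c/t)\sigma(dt)\in T\otimes S$ to $A_j$.
\end{proof}

\subsection{Fourier coefficients}
Fix $s\in\C$. Let $\cA_s$ be the space of $u\in\cB$ with the following two properties:
\begin{itemize}
\item $u$ is invariant under $G_g(N)$ for some $N$;
\item on $\R^g\setm\{0\}$, the hyperfunction $(\vartheta+s)u$ is a constant $\kappa$, and $\kappa=0$ if $s\neq0$.
\end{itemize}
By \eqref{eqn:euler}, it contains $u_s^0(\phi)$ for every $\phi\in\cS(\Q^g)$. On the half-space $\eta_g>0$, an element $u\in\cA_s$ has the form
\begin{equation}\label{eqn:chart}
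u=\eta_g^{-s}W(z)+\kappa\log\eta_g,\qquad z=(\eta_1,\dots,\eta_{g-1})/\eta_g,
\end{equation}
where $W$ is a hyperfunction which is periodic under $N\Z^{g-1}$. For $\xi\in\Q^{g-1}\setm\{0\}$, let $a_u(\xi)$ be the coefficient of $\ee(\brk{\xi,z})$ in $W$. The function $a_u$ is supported in $N^{-1}\Z^{g-1}$ and is invariant under $G_{g-1}(N)$. For $u=u_s^0(\phi)$ we denote it by $a_\phi$. Let $\tilde\phi$ be the Fourier transform of $\phi$ in the last variable.

\begin{lem}\label{lem:fourier}
\begin{enumerate}
\item We have $a_\phi(\xi)=\sum_{c\in\Q_{>0}}c^{s-1}\tilde\phi(\xi/c,c)$, and this sum is finite.
\item For each $\phi\in\cS(\Q^g)$ there is a unique $\phi'\in M_g$ with $a_{\phi'}=a_\phi$.
\item If $u\in\cA_s$ and $a_u=0$, then $u\in\C+\C\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is the usual Fourier expansion, cf. \cite[Section 3]{MS}. The sum is finite because $c$ and $\xi/c$ have bounded denominators. By analytic continuation we may assume $\re s>g$. Write $x=(x^*,x_g)$ in the definition of $u_s(\phi)$. The terms with $x^*=0$ depend only on $\eta_g$. For $x^*\neq0$, we use \eqref{eqn:poisson} in the form
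\[
\sum_{x_g}\phi(x^*,x_g)\ee(tx_g\eta_g)=\sum_c\tilde\phi(x^*,c)\delta(t\eta_g-c).
\]
After integration over $t$, these terms give $\eta_g^{-s}\sum_{c>0}c^{s-1}\tilde\phi(x^*,c)\ee(c\brk{x^*,z})$ on $\eta_g>0$. Summing over $x^*$ proves (1).

(2) Let $\mathcal I$ be the span of the functions $\phi_t-t^{-s}\phi$, for all $\phi$ and $t$. By (1) we have $a_{\phi_t}=t^{-s}a_\phi$, and by Lemma \ref{lem:free} (1) we have $\cS(\Q^g)=M_g\oplus\mathcal I$. So it suffices to show that $a_\phi=0$ implies $\phi\in\mathcal I$. Replacing $\phi$ by $\phi_t$ changes $\tilde\phi(d,k,c)$ into $t^{-1}\tilde\phi(d/t,k/t,tc)$. Hence, modulo $\mathcal I$, we may assume that
\[
\tilde\phi(d,k,c)=\sum_j\Phi_j(c,d)h_j(k),\qquad\Phi_j\in\cS(\Q^2),
\]
for a dilation basis $(h_j)$. For such a function, (1) reads
\begin{equation}\label{eqn:aphi}
a_\phi(m,k)=\sum_j\sum_{cd=m}c^{s-1}\Phi_j(c,d)h_j(k/c)\qquad(m>0).
\end{equation}
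If $a_\phi=0$, then each $\Phi_j$ vanishes on $\Q_{>0}^2$, and hence everywhere.

(3) By \eqref{eqn:chart}, on $\eta_g>0$ the hyperfunction $u$ is a real analytic function of $\eta_g$ alone. It is invariant under $\eta_g\mapsto\eta_g+N\eta_1$, so it is constant there. The $G_g(N)$-translates of this half-space cover $\R^g\setm\{0\}$. Hence $u$ is a constant plus a series $\sum P_n(\partial)\delta$. Each $P_n$ is invariant under $G_g(N)$, so $P_n=0$ for $n>0$.
\end{proof}

The following proposition is the key step in the proof of the dimension formula.

\begin{prop}\label{prop:key}
For every $u\in\cA_s$ there exists $\phi\in M_g$ such that $a_u=a_\phi$.
\end{prop}

\begin{proof}
Let $u$ be invariant under $G_g(N)$, and put $a=a_u$.

\smallskip\noindent\textbf{Step 1.}
Fix a dilation basis $(h_j)$, and expand $a$ as in \eqref{eqn:expand}. By Lemma \ref{lem:expand}, almost all the coefficients $A_j$ vanish, and
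\begin{equation}\label{eqn:first}
c^{1-s}A_j(c,d)\in T\otimes S.
\end{equation}
Write $z=(z_1,z')$ with $z'\in\R^r$. For $m>0$, let $\hat a(m,\cdot)$ be the Fourier transform of $a(m,\cdot)$, and let $W_m(z')$ be the coefficient of $\ee(mz_1)$ in $W$. Then
\begin{equation}\label{eqn:comb}
W_m(z')=\sum_{l\in\Q^r}\hat a(m,l)\delta(z'-l),
\end{equation}
because both sides are periodic hyperfunctions with the Fourier coefficients $a(m,k)$. Since $a(m,\cdot)$ is periodic under $Nm\Z^r$, only the $l$ with $ml\in N^{-1}\Z^r$ occur.

\smallskip\noindent\textbf{Step 2.}
We now expand $u$ along a second unipotent subgroup. Put $\eta^\flat=(\eta_2,\dots,\eta_g)$. For $\nu\in N^{-1}\Z^{g-1}\setm\{0\}$, define the hyperfunction
\[
u_\nu(\eta)=N^{1-g}\int_{(\R/N\Z)^{g-1}}u\big(\eta_1+\brk{t,\eta^\flat},\eta^\flat\big)\,\ee(-\brk{t,\nu})\,dt .
\]
A change of the variable $t$ shows that
\begin{equation}\label{eqn:equiv}
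u_{\gamma\nu}(\eta_1,\gamma\eta^\flat)=u_\nu(\eta_1,\eta^\flat)\qquad(\gamma\in G_{g-1}(N)).
\end{equation}
Let $\nu=(n,m)$ with $n\in\Q^r$ and $m>0$. We compute $u_\nu$ on $\eta_g>0$ from \eqref{eqn:chart}. Write $t=(t',t_g)$. The average over $t_g$ kills the logarithm, and leaves
\[
\eta_g^{-s}\,\ee(mz_1)\,\ee(\brk{t',mz'-n})\,W_m(z').
\]
The average over $t'$ then selects the term $l=n/m$ of \eqref{eqn:comb}. Therefore, on $\eta_g>0$,
\[
u_\nu=\hat a(m,n/m)\,\eta_g^{-s}\ee(mz_1)\delta(z'-n/m)=b(\nu)D_\nu,
\]
where
\[
b(n,m)=m^{g-1-s}\hat a(m,n/m),\qquad
D_\nu=\int_0^\infty\ee(\eta_1/\tau)\,\delta(\eta^\flat-\tau\nu)\,\tau^{g-2-s}\,d\tau .
\]
Here $D_\nu$ is a non-zero measure on $\{\eta^\flat\neq0\}$, supported where $\eta^\flat\in\R_{>0}\nu$. These measures also satisfy \eqref{eqn:equiv}. It follows that $b(\gamma\nu)=b(\nu)$ whenever $\gamma\in G_{g-1}(N)$ and both $\nu$ and $\gamma\nu$ have positive last coordinate. Since $g-1\geq2$, every non-zero orbit contains a vector with positive last coordinate. So $b$ extends to a $G_{g-1}(N)$-invariant function on $N^{-1}\Z^{g-1}\setm\{0\}$.

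\smallskip\noindent\textbf{Step 3.}
Taking the Fourier transform of \eqref{eqn:expand} in $k$, and using $r=g-2$, we find
\[
b(n,m)=\sum_j\sum_{cd=m}c^{1-s}d^{g-1-s}A_j(c,d)\,\hat h_j(n/d)\qquad(m>0).
\]
This is the expansion \eqref{eqn:expand} of $b$ in the dilation basis $(\hat h_j)$, with the roles of $c$ and $d$ exchanged. By Lemma \ref{lem:expand}, we conclude that $c^{1-s}A_j(c,d)\in S\otimes T$. Together with \eqref{eqn:first} and \eqref{eqn:cap}, this shows that $c^{1-s}A_j(c,d)$ is the restriction of a function $\Phi_j\in\cS(\Q^2)$.

Define $\phi\in\cS(\Q^g)$ by $\tilde\phi(d,k,c)=\sum_j\Phi_j(c,d)h_j(k)$. By \eqref{eqn:aphi}, we have $a_\phi(m,k)=a(m,k)$ for $m>0$. Both functions are invariant under a common congruence subgroup of $SL_{g-1}(\Z)$, so they agree everywhere. By Lemma \ref{lem:fourier} (2), we may take $\phi\in M_g$.
\end{proof}

\subsection{The basis}\label{subsect:basis}
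We use two theorems of Bass, Milnor and Serre \cite{BMS} on a subgroup $G\subset SL_g(\Z)$ of finite index, $g\geq3$. First, $G$ contains some $G_g(N)$. Second, $H^1(G,V)=0$ for every finite dimensional algebraic representation $V$ of $SL_g$, cf. \cite[\S16]{BMS}. The second is needed only for $s\in\Z_{\leq0}$.

\begin{thm}\label{thm:basis}
Let $g\geq3$, let $G\subset SL_g(\Z)$ have finite index, and let $s\in\C$. Then the following maps are isomorphisms:
\begin{align*}
M_g^G&\longrightarrow H^{g-1}(\Yo,G,\sH_s);&\phi&\mapsto\Psi(\phi,s)&&\text{if }s\neq g,\\
\{\phi\in M_g^G\mid\hat\phi(0)=0\}\oplus\C&\longrightarrow H^{g-1}(\Yo,G,\sH_g);&(\phi,A)&\mapsto\Psi(\phi,g)+A\Psi_\delta&&\text{if }s=g.
\end{align*}
In both cases, the dimension is the number of $G$-orbits of primitive vectors in $\Z^g$.
\end{thm}

\begin{proof}
We first prove the injectivity. Suppose that $u_s^0(\phi)+A\delta\in\cE$, where $\phi\in M_g^G$. A $G$-invariant entire function is constant. Hence $a_\phi=0$, so $\phi=0$ by Lemma \ref{lem:fourier} (2), and then $A=0$.

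Next we show that every element of $\cB_s^G$ has a $G$-invariant representative $u\in\cA_s$. If $s\notin\Z_{\leq0}$, there is a unique representative killed by $\vartheta+s$, and it is invariant. If $s=-n\in\Z_{\leq0}$, choose a representative $u$ such that $p=(\vartheta+s)u$ is a homogeneous polynomial of degree $n$. For $\gamma\in G$ we have $\gamma u-u\in\cE$ and
\[
(\vartheta+s)(\gamma u-u)=\gamma p-p.
\]
The left hand side has no component of degree $n$, so both sides vanish. Thus $p$ is invariant, which means $p=0$ unless $n=0$. Moreover, $\gamma\mapsto\gamma u-u$ is a cocycle with values in the homogeneous polynomials of degree $n$. It is a coboundary, so $u$ becomes invariant after we subtract such a polynomial.

By Proposition \ref{prop:key} and Lemma \ref{lem:fourier} (3), we now have
\[
u=u_s^0(\phi)+A\delta+A'\qquad(\phi\in M_g,\ A,A'\in\C).
\]
For $\gamma\in G$ this gives $u_s^0(\gamma\phi-\phi)=0$, and so $\phi\in M_g^G$ by Lemma \ref{lem:fourier} (2). Finally, we use the condition $(\vartheta+s)u\in\cE$, together with \eqref{eqn:euler} and $(\vartheta+s)\delta=(s-g)\delta$. It forces $A=0$ if $s\neq g$, and $\hat\phi(0)=0$ if $s=g$. This proves the surjectivity.

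The dimension is given by Lemma \ref{lem:free} (3). For $s=g$, note that $\one_{\Z^g}\in M_g^G$ has mean value $1$.
\end{proof}

\subsection{The case $g=2$}
For $g=2$, the dimension formula fails at every weight which occurs in the main theorem of \cite{Bek}.

\begin{prop}\label{prop:two}
If $g=2$ and $s\geq4$ is an even integer, then $H^1(\Yo,SL_2(\Z),\sH_s)$ has infinite dimension.
\end{prop}

\begin{proof}
The weakly holomorphic modular forms $f$ of weight $s$ for $SL_2(\Z)$ form a space of infinite dimension. Such a form is an invariant section, over the upper half-plane, of the line bundle of degree $-s$ on $\mathbb P^1(\C)$. Its boundary value $\eta_2^{-s}f(\eta_1/\eta_2+i0)$ is an invariant hyperfunction of degree $-s$ on $\R^2\setm\{0\}$, and it determines $f$.

By flabbiness, this hyperfunction extends to $\R^2$. On the hyperfunctions supported at $0$, the operator $\vartheta+s$ multiplies $P_n(\partial)\delta$ by $s-2-n$. So its kernel $K$ and its cokernel have finite dimension. The obstruction to finding a homogeneous extension lies in this cokernel. The obstruction to making that extension invariant lies in the finite dimensional space $H^1(SL_2(\Z),K)$. Hence a subspace of finite codimension lifts to $\cB_s^{SL_2(\Z)}$.
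\end{proof}

\section{Integration}\label{sect:int}

We return to arbitrary $g\geq2$. Let $F$ be a number field of degree $g$, with embeddings $\tau_1,\dots,\tau_g$ into $\C$ and norm $N_F$, and put $F_\R=F\otimes\R$. We choose any $\Q$-basis $w=(w_1,\dots,w_g)$ of $F$, and use it to identify $\Q^g=F$ and $\R^g=F_\R$. Then $\tau_j(x)=\brk{x,w^{(j)}}$, where $w^{(j)}=\tau_j(w)$.

Let $\cO$ be the ring of multipliers of the lattice $\Z^g\subset F$, and let $\cO_+^\times$ be its group of units which are positive at all real places. Let $Q\in\Xi$ be the multiplication by a generator of $F$, so that $\cO_+^\times\subset\Gamma_Q$. We fix a subgroup $U\subset\cO_+^\times$ of finite index.

Let $\chi:F_\R^\times/U\to\C^\times$ be a quasi-character. There are unique $s_1,\dots,s_g\in\C$ such that
\begin{equation}\label{eqn:chi}
\chi(x)=\prod_j\tau_j(x)^{-s_j}\qquad\text{whenever }\re\tau_j(x)>0\text{ for all }j.
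\end{equation}
We call $s=\sum s_j$ the \emph{weight} of $\chi$. Thus $\chi(t)=t^{-s}$ for $t>0$.

\subsection{The regularized integral}
For $I=(\alpha_1,\dots,\alpha_q)\in X^q$, $q\geq1$, put
\[
\Lambda_I=\{\lambda\in F_\R\mid\re\tau_j(\lambda\alpha_l)>0\text{ for all }j,l\}.
\]
This is a convex open subset of $F_\R^\times$. We call $I$ \emph{admissible} if $\Lambda_I\neq\emptyset$. This is the $Q$-admissibility of \cite[Definition 7.2.1]{Bek}, which asks that each line $\C w^{(j)}$ meet $V_I$. Indeed, $V_I$ is convex and stable under complex conjugation.

For $\lambda\in\Lambda_I$, the linear map
\[
L_\lambda:\R^g\to\C^g;\quad t\mapsto\sum_jt_j\tau_j(\lambda)w^{(j)}
\]
sends $\R_{\geq0}^g\setm\{0\}$ into $V_I$. We also consider the Riesz distribution
\[
R=\prod_{j=1}^g\frac{(t_j)_+^{s_j-1}}{\Gamma(s_j)},
\]
cf. \cite[Section 3.2]{Hor}. It is entire in $(s_1,\dots,s_g)$, supported in $\R_{\geq0}^g$, and homogeneous of degree $s_j-1$ in $t_j$. In particular,
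\begin{equation}\label{eqn:riesz}
\brk{R,(\vartheta+s)h}=0
\end{equation}
for every function $h$ of bounded support which is smooth near $\R_{\geq0}^g$.

\begin{dfn}
Let $I$ be admissible, and let $f\in\sO(V_I)$ satisfy $(\vartheta+s)f\in\cE$. Choose $\lambda\in\Lambda_I$, and $\rho\in C_c^\infty(\R^g)$ equal to $1$ near $0$. We put
\[
\int_{\chi,I}f:=-\chi(\lambda)^{-1}\big\langle R,\ (\vartheta\rho)\cdot(f\circ L_\lambda)+\rho\cdot\big(((\vartheta+s)f)\circ L_\lambda\big)\big\rangle .
\]
\end{dfn}

The test function is smooth near $\R^g_{\geq0}$, including at the origin. Away from the origin it equals $(\vartheta+s)(\rho\cdot f\circ L_\lambda)$.

\begin{prop}\label{prop:int}
\begin{enumerate}
\item The integral does not depend on $\rho$ or $\lambda$, and it defines a linear map $\sH_s(V_I)\to\C$.
\item These maps commute with the restrictions from $V_{I'}$ to $V_I$, for subtuples $I'$ of $I$. Moreover, $\int_{\chi,\gamma I}\gamma f=\int_{\chi,I}f$ for $\gamma\in U$.
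\item If $\re s>0$ and $x\in\overline{C_I}\setm\{0\}$, then $\int_{\chi,I}\Gamma(s)\brk{x,y}^{-s}=\chi(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eqn:riesz}, the integral is independent of $\rho$, and it vanishes for $f\in\cE$. In the definition of $L_\lambda$, replace the numbers $\tau_j(\lambda)$ by independent variables $\mu_j$ with $\mu_jw^{(j)}\in V_I$. The pairing with $R$ becomes a holomorphic function $H(\mu)$. For $c_1,\dots,c_g>0$, the homogeneity of $R$ and the independence of $\rho$ give
\[
H(c_1\mu_1,\dots,c_g\mu_g)=c_1^{-s_1}\cdots c_g^{-s_g}H(\mu).
\]
Hence $\mu_j\,\partial H/\partial\mu_j=-s_jH$, and $H$ is locally a constant multiple of $\prod\mu_j^{-s_j}$. By \eqref{eqn:chi}, the integral is a locally constant function of $\lambda$. It is constant because $\Lambda_I$ is convex.

(2) The first assertion follows from $\Lambda_I\subset\Lambda_{I'}$. For the second, note that ${}^t\gamma w^{(j)}=\tau_j(\gamma)w^{(j)}$. If $\lambda\in\Lambda_{\gamma I}$, then $\gamma\lambda\in\Lambda_I$, $(\gamma f)\circ L_\lambda=f\circ L_{\gamma\lambda}$, and $\chi(\gamma\lambda)=\chi(\lambda)$.

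(3) This is the Hurwitz formula \cite[Proposition 7.1.3]{Bek} with complex exponents. Put $a_j=\tau_j(\lambda x)$, so that $\re a_j>0$ and $\brk{x,L_\lambda t}=\brk{a,t}$. Suppose first that $\re s_j>0$ for all $j$. We write $\Gamma(s)\brk{a,t}^{-s}=\int_0^\infty c^{s-1}e^{-c\brk{a,t}}dc$ and replace $t$ by $t/c$. Since $-\int_0^\infty(\vartheta\rho)(t/c)\,dc/c=1$ for $t\neq0$, we obtain
\[
-\big\langle R,(\vartheta\rho)\,\Gamma(s)\brk{a,t}^{-s}\big\rangle=\int_{\R_{>0}^g}R(t)e^{-\brk{a,t}}dt=\prod_ja_j^{-s_j}.
\]
The two outer terms are holomorphic in $(s_1,\dots,s_g)$ for $\re s>0$, so they agree there. By \eqref{eqn:chi}, the last product is $\chi(\lambda x)$.
\end{proof}

\section{Specialization to the Hecke $L$-functions}\label{sect:spec}

\subsection{The specialization map}
By Dirichlet's unit theorem, $\mathbf T=F_\R^\times/\R_{>0}U$ is a compact abelian Lie group of dimension $g-1$. Let $K_q$ be the free abelian group on the admissible $(q+1)$-tuples, with the simplicial boundary map. By \cite[Corollary 8.1.4]{Bek}, the complex of coinvariants $(K_\bullet)_U$ computes the homology of $\mathbf T$. By \cite[Proposition 8.2.1]{Bek}, the fundamental class of $\mathbf T$, oriented as there, is represented by a chain $\sum_lc_lJ_l\in K_{g-1}$ such that
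\begin{equation}\label{eqn:domain}
\sum_{\gamma\in U}\sum_lc_l\sgn(J_l)\one_{C^Q_{J_l}}(\gamma x)=1\qquad(x\in F^\times).
\end{equation}
That proposition treats $U=\cO_+^\times$. For a smaller $U$ we take the transfer, that is, the sum of the translates of the chain over $\cO_+^\times/U$.

\begin{dfn}
Let $\chi$ have weight $s$, and let $U\subset G\subset SL_g(\Z)$. By Proposition \ref{prop:coh}, the restriction to $U$ of a class $\Psi\in H^{g-1}(\Yo,G,\sH_s)$ is represented by a cocycle $(f_I)\in C^{g-1}(\sH_s)^U$. We put
\[
\spe_\chi(\Psi):=\sum_lc_l\int_{\chi,J_l}f_{J_l}.
\]
\end{dfn}

By Proposition \ref{prop:int} (2), the integrals define a map of complexes $C^\bullet(\sH_s)^U\to\operatorname{Hom}((K_\bullet)_U,\C)$. So $\spe_\chi$ depends neither on the cocycle nor on the chain.

\subsection{Values of the $L$-functions}
Let $\phi\in\cS(\Q^g)$ be fixed by $U$. For $\chi$ of weight $s$ with $\re s>g$, put
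\[
L_U(\phi,\chi)=\sum_{x\in F^\times/U}\phi(x)\chi(x).
\]
Since $\mathbf T$ is compact, we have $|\chi|=|N_F|^{-\re s/g}$, and the series converges absolutely. Choose $\rho_U\in C_c^\infty(F_\R^\times)$ with $\sum_{\gamma\in U}\int_0^\infty\rho_U(t\gamma x)\,dt/t=1$ for all $x\in F_\R^\times$. Unfolding gives Hecke's formula in the form
\begin{equation}\label{eqn:hecke}
L_U(\phi,\chi)=\brk{v_s(\phi),\rho_U\chi}.
\end{equation}
For arbitrary $\chi$, the quasi-character $\chi_z=\chi|N_F|^{-z}$ has weight $s+gz$. By \eqref{eqn:hecke} and Lemma \ref{lem:eis}, $L_U(\phi,\chi_z)$ is meromorphic in $z\in\C$, and it is holomorphic at $z=0$ if $(\phi,s)$ is regular. This defines $L_U(\phi,\chi)$ for every regular pair.

\begin{thm}\label{thm:main}
Let $g\geq2$ and $s\in\C$, and let $G\subset SL_g(\Z)$ be a subgroup. Let $F$, $w$ and $U\subset G$ be as in Section \ref{sect:int}, and let $\chi$ range over the quasi-characters of $F_\R^\times/U$ of weight $s$.
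\begin{enumerate}
\item If $\phi\in\cS(\Q^g)^G$ and $(\phi,s)$ is regular, then
\[
\spe_\chi\big(\Psi(\phi,s)\big)=L_U(\phi,\chi).
\]
If $s=g$, we also have $\spe_\chi(\Psi_\delta)=g\Res_{z=0}L_U(\one_{\Z^g},\chi_z)$.
\end{enumerate}
Suppose moreover that $g\geq3$ and that $G$ has finite index. Let $\Psi\in H^{g-1}(\Yo,G,\sH_s)$ be an arbitrary class.
\begin{enumerate}
\setcounter{enumi}{1}
\item There are $\phi\in M_g^G$ and $A\in\C$, with $(\phi,s)$ regular and $A=0$ if $s\neq g$, such that
\[
\spe_\chi(\Psi)=L_U(\phi,\chi)+Ag\Res_{z=0}L_U(\one_{\Z^g},\chi_z)
\]
holds for all $F$, $w$, $U$ and $\chi$ at once.
\item Fix $F$, $w$ and $U$. If $\spe_\chi(\Psi)=0$ for all $\chi$, then $\Psi=0$. If $\spe_\chi(\Psi)=0$ for all but finitely many $\chi$, then either $\Psi=0$, or $s=g$ and $\Psi\in\C\Psi_\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\re s>g$ first. By Proposition \ref{prop:bv}, the class is represented by the series \eqref{eqn:barnes}. It converges locally uniformly with all its derivatives, so we can integrate term by term. Proposition \ref{prop:int} (3) and \eqref{eqn:domain} give
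\[
\spe_\chi\big(\Psi(\phi,s)\big)=\sum_lc_l\sgn(J_l)\sum_{x\in C^Q_{J_l}\cap X}\phi(x)\chi(x)=L_U(\phi,\chi).
\]
The rearrangement is allowed because $|\chi(x)|=O(|x|^{-\re s})$ on the closed cone of an admissible tuple.

For general $s$, consider $\spe_{\chi_z}(\Psi(\phi,s+gz))$ as a function of $z$. By Proposition \ref{prop:family} and the holomorphy of $R$, it is holomorphic wherever $(\phi,s+gz)$ is regular. This region omits at most one point of $\C$. The function equals $L_U(\phi,\chi_z)$ for large $\re z$, and hence also at $z=0$.

Finally, let $s=g$ and $\phi=\one_{\Z^g}$. The cocycles $gz\,\psi(g+gz)$ are holomorphic at $z=0$, where they represent $\Psi_\delta$ by Proposition \ref{prop:bv}. For small $z\neq0$ they specialize to $gz\,L_U(\phi,\chi_z)$. We let $z\to0$.

(2) By Theorem \ref{thm:basis}, we have $\Psi=\Psi(\phi,s)+A\Psi_\delta$, where the second term is absent if $s\neq g$. Now apply (1).

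(3) With $\phi$ and $A$ as in (2), put $v=v_s^0(\phi)+A$. This is a $G$-invariant distribution whose Fourier transform represents $\Psi$. It is homogeneous of degree $s-g$ away from the origin. By (1), \eqref{eqn:hecke} and Lemma \ref{lem:eis}, we have
\begin{equation}\label{eqn:coeff}
\spe_\chi(\Psi)=\brk{v,\rho_U\chi}.
\end{equation}
The density $|N_F|^{-s/g}v\,dx$ on $F_\R^\times$ is invariant under $\R_{>0}U$, so it descends to a distribution on $\mathbf T$. The quasi-characters of weight $s$ are the products of $|N_F|^{-s/g}$ with the characters of $\mathbf T$. Hence the numbers \eqref{eqn:coeff} are exactly the Fourier coefficients of this distribution.

Suppose that almost all of them vanish. Then $v$ is a smooth function on $F_\R^\times=\{N_F\neq0\}$. Since $G$ is Zariski dense in $SL_g$, the $G$-translates of this set cover $\R^g\setm\{0\}$, so $v$ is smooth there. Let $G\supset G_g(N)$, and let $x\in\R^g$ have coordinates linearly independent over $\Q$. The value $v(x)$ does not change if we add to $x_j$ an element of $N\sum_{l\neq j}\Z x_l$. This subgroup is dense in $\R$, because $g\geq3$. Thus all partial derivatives of $v$ vanish on a dense set, and $v$ is constant on $\R^g\setm\{0\}$.

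The Fourier transform of $v$ is therefore a multiple of $\delta$ plus a polynomial. The class of $\delta$ lies in $\cB_s$ only for $s=g$, which proves the second assertion. The first follows, because \eqref{eqn:coeff} shows that $\spe_\chi(\Psi_\delta)$ is a Haar volume of $\mathbf T$ when $\chi=|N_F|^{-1}$.
\end{proof}

\begin{rmk}
Let $\xi$ be a Hecke character of $F$ modulo $\mathfrak f$, and write $\xi((x))=\xi_{\mathfrak f}(x)\chi(x)$ for $x$ prime to $\mathfrak f$. Here $\xi_{\mathfrak f}$ is a character of $(\cO_F/\mathfrak f)^\times$, which we extend by zero to $\cO_F/\mathfrak f$. Let $w$ be a basis of $\cO_F$, and let $U$ consist of the totally positive units congruent to $1$ modulo $\mathfrak f$. Let $\mathfrak a$ run through integral representatives, prime to $\mathfrak f$, of the ideal classes. Writing ideals in the form $x\mathfrak a^{-1}$, we obtain from Theorem \ref{thm:main} (1) the identity of meromorphic functions
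\[
L(\xi,z)=\frac1{[\cO_F^\times:U]}\sum_{\mathfrak a}\xi(\mathfrak a)^{-1}(N\mathfrak a)^z\,\spe_{\chi_z}\big(\Psi(\xi_{\mathfrak f}\one_{\mathfrak a},s+gz)\big).
\]
\end{rmk}

\begin{rmk}
Take $U=\cO_+^\times$ and $\chi=\epsilon N_F^{-k-1}$, where $k\geq1$ and $\epsilon$ is a character of the group of connected components of $F_\R^\times$. Then $R=(t_1\cdots t_g)^k/(k!)^g$ on $\R^g_{\geq0}$. In polar coordinates, $\int_{\chi,I}$ becomes an integral over the simplex with vertices $\tau_j(\lambda)w^{(j)}$. The polynomial $N_{w^*}$ of \cite{Bek} pulls back under $L_\lambda$ to $N_F(\lambda)t_1\cdots t_g$, and $\det L_\lambda=N_F(\lambda)\det(w^{(1)},\dots,w^{(g)})$. So the specialization map of \cite{Bek}, after evaluation at $Q$, is
\[
(k!)^g\det(w^{(1)},\dots,w^{(g)})\,\spe_\chi .
\]
By Corollary \ref{cor:bekki} and linearity in $\epsilon$, \cite[Theorem 8.3.2]{Bek} is the case $\phi=\one_{\Z^g}$, $s=g(k+1)$ of Theorem \ref{thm:main} (1) for these $\chi$. The case $k=0$, which is excluded there, corresponds to the class $\Psi_\delta$.
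\end{rmk}

\end{document}
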